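# Uniqueness of positive normalized solutions of the mass-supercritical Schrödinger equation, up to the Sobolev exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N\ge3$ and let $f$ be any finite sum of focusing mass-supercritical powers, one of which may be Sobolev critical. We prove that, when $f$ has at least two terms, $-\Delta u+\lambda u=f(u)$ has exactly one positive solution $(u,\lambda)$ of each prescribed mass, up to translations. This includes three-dimensional cases in which uniqueness at fixed frequency is false. The proof rests on a Morse index bound for all positive solutions, derived from the Brascamp–Lieb inequality. In dimension two the result fails, even for ground states.

## 1. Introduction

For $N\ge 3$ put $\bar s=2+\frac4N$ and $\sigma=2^*=\frac{2N}{N-2}$. Given $a>0$, we consider pairs $(u,\lambda)\in H^1(\mathbb R^N)\times\mathbb R$ with

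$$-\Delta u+\lambda u=f(u):=\sum_{i=1}^m\mu_iu^{s_i-1},\qquad u>0,\qquad \|u\|_2=a, \tag{1.1}$$

where $\mu_i>0$ and $2<s_1<\dots<s_m\le\sigma$.

### Previous results

Jeanjean [11] proved existence when $\bar s<s_1$ and $s_m<\sigma$. For the Sobolev critical model

$$f(u)=\mu u^{q-1}+u^{2^*-1},\qquad \bar s<q<2^*, \tag{1.2}$$

Soave [20] proved existence under an upper bound on $\mu$, and Alves, Ji and Miyagaki [3] obtained normalized solutions for large $\mu$. Wei and Wu [23] and Li [16] obtained a positive ground state for all $a,\mu>0$. Here a *ground state* is a solution of least energy among those of the same mass.

For $m=1$, uniqueness follows from Kwong's theorem [15] by scaling. For $m\ge2$ the known approaches start from uniqueness at fixed $\lambda$.

* For (1.2), fixed-frequency uniqueness follows from the Pucci–Serrin theorem [18] if $N\le6$ and $q\ge2^*-1$; see [1, Appendix C]. There are also results for extreme frequencies [1, 2, 14].
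* Song and Zou [21] recently treated $m=2$, $s_2<\sigma$. They proved fixed-frequency uniqueness, nondegeneracy and Morse index one if $N\ge5$, or $s_2-s_1\le1$, or $s_2\le 1+(4+2\sqrt{2N+4})/N$. They proved fixed-mass uniqueness when $s_2\le\bar s$.
* Luo [17] studied fixed-mass uniqueness in $\mathbb R^3$ for one focusing and one defocusing power.

Where there is a single branch of nondegenerate solutions of index one, a standard scaling argument gives fixed-mass uniqueness in the mass-supercritical range. In $\mathbb R^3$ this route is not available in general. If $s_1<4$ and $s_2$ is close or equal to $6$, several positive solutions share the same frequency, as shown by Dávila, del Pino and Guerra [8] and by Wei and Wu [24].

### Results

Let $Q$ be the positive radial $H^1$ solution of $-\Delta Q+Q=Q^{\bar s-1}$. Let $\bar\mu$ be the coefficient of $u^{\bar s-1}$ in $f$. Set $a_*=\bar\mu^{-N/4}\|Q\|_2$, with $a_*=\infty$ if that power is absent.

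**Theorem 1.** *Let $N\ge3$ and $m\ge2$. Assume that $s_1\ge\bar s$, or that $s_m\le\bar s$. Then (1.1) has exactly one solution, up to translations, for $0<a<a_*$, and none for $a\ge a_*$. The radial solution $(u_a,\lambda_a)$ is a $C^1$ function of $a$.*

In particular, for (1.2) there is exactly one positive normalized solution for all $N\ge3$, $a>0$ and $\mu>0$. So every positive $H^1$ solution, whatever its frequency, is the ground state of its own mass. This includes the multiple solutions of [24].

To my knowledge, the new cases of Theorem 1 are:

* two mass-supercritical powers in $\mathbb R^3$ outside the ranges above, including the cubic–quintic equation and the cases where fixed-frequency uniqueness fails;
* the model (1.2) for $N\ge7$;
* general sums of three or more powers.

The condition on the exponents is needed. For two powers with $s_1<\bar s<s_2$, small masses have at least two positive solutions [12, 19, 23].

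Theorem 1 is deduced from the following statement, in which the exponents may lie on both sides of $\bar s$.

**Theorem 2.** *Let $N\ge3$, and let $u$ be a radial solution of (1.1) with exponents in $(2,\sigma]$, not all equal to $\sigma$. Let $L=-\Delta+\lambda-f'(u)$. Then $\langle L\varphi,\varphi\rangle>0$ for every nonzero radial $\varphi\in H^1$ with*

$$\int u\varphi=\int u^{\sigma-1}\varphi=0 .$$

*In particular the radial Morse index of $u$ is at most two, for any number of powers.*

The restriction $N\ge3$ in Theorem 1 is also needed.

**Theorem 3.** *Let $N=2$, $p>4$ and $f(u)=u^{p-1}+u^{q-1}$. For every sufficiently large $q$ there is a mass at which (1.1) has two distinct positive radial ground states.*

We do not address the exact number of solutions when $s_1<\bar s<s_m$, or the exponential nonlinearities of [3].

**Method.** In the variable $\log r$, each measure $u^sr^{N-1}dr$ is log-concave. We apply the Brascamp–Lieb variance inequality [6] to each power separately. The part of the kinetic energy left over has the Pohozaev function as its weight, and this weight also splits into one positive term per power. Theorem 2 then reduces to an inequality involving only the shape of $u$ and a single exponent. Uniqueness follows by continuation to a pure power; compare the continuation arguments of [9, 21].

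## 2. The radial profile

In Sections 2–4, $N\ge3$ and $(u,\lambda)$ solves (1.1). The exponents lie in $(2,\sigma]$ and are not all equal to $\sigma$; they need not be distinct. Put

$$g(t)=f(t)-\lambda t,\qquad G(t)=\int_0^tg,\qquad c_\tau=\frac N\tau-\frac N\sigma ,$$

so that $c_2=1$ and $c_\sigma=0$.

We use the following standard facts [4, 7, 10]. The solution is smooth and tends to zero at infinity. It satisfies the Pohozaev identity

$$\lambda\|u\|_2^2=\sum_ic_{s_i}\mu_i\|u\|_{s_i}^{s_i}, \tag{2.1}$$

so $\lambda>0$. After a translation $u=u(r)$ is radial, with $u'<0$ for $r>0$, $u''(0)<0$, and $u'/u\to-\sqrt\lambda$ at infinity.

Define

$$\theta=-\frac{ru'}u,\qquad P=r^N\big(u'^2+2G(u)\big)+(N-2)r^{N-1}uu'.$$

The equation $u''+\frac{N-1}ru'+g(u)=0$ gives

$$r^{N-1}u^2\theta'=P+\sum_i\Big(1-\frac2{s_i}\Big)\mu_ir^Nu^{s_i},\qquad P'=2r^{N-1}\Big(\sum_ic_{s_i}\mu_iu^{s_i}-\lambda u^2\Big). \tag{2.2}$$

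For $\tau\ge2$, let $F_\tau(r)$ be the distribution function of the probability measure on $(0,\infty)$ proportional to $u^\tau r^{N-1}dr$. Write $\mathbb E_\tau$ and $\operatorname{Var}_\tau$ for its mean and variance. Since $u$ decreases, $F_\tau<F_{\tau'}$ whenever $\tau<\tau'$.

Put $m_i=\mu_i\int_0^\infty u^{s_i}r^{N-1}dr$. By (2.1) and (2.2),

$$P=2\sum_ic_{s_i}m_i\,(F_{s_i}-F_2)>0. \tag{2.3}$$

Hence $\theta'>0$, and $\theta$ maps $(0,\infty)$ onto itself. We write $d\theta=\theta'(r)\,dr$. From $(r^Nu^\tau)'=(N-\tau\theta)r^{N-1}u^\tau$ we get

$$\int_0^r\Big(\frac N\tau-\theta\Big)dF_\tau=\frac{rF_\tau'(r)}\tau,\qquad \int_0^\infty(1-F_\tau)\,d\theta=\mathbb E_\tau\theta=\frac N\tau. \tag{2.4}$$

The next lemma places $u$ between the Aubin–Talenti bubble and the Gaussian. The auxiliary function in (i) is of the kind used by Tang [22]. For two subcritical powers, (ii) is proved in [21], which also uses a comparison with the bubble when $N=5$.

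**Lemma 4.** *As functions of $r^2$:* (i) *$u^{-2/(N-2)}$ is convex;* (ii) *$-\log u$ is concave.*

*Proof.* (i) Let $\tilde P=r^N\big(u'^2+\frac{N-2}Nug(u)\big)+(N-2)r^{N-1}uu'$. Then

$$\tilde P'=\frac{N-2}N\,r^Nu|u'|\Big(\sum_i(\sigma-s_i)\mu_iu^{s_i-2}-(\sigma-2)\lambda\Big).$$

The bracket decreases in $r$, and $\tilde P(0)=\tilde P(\infty)=0$. So $\tilde P\ge0$. The claim follows from

$$\Big(-\frac{u^{-N/(N-2)}u'}r\Big)'=\frac N{N-2}\,u^{-\frac N{N-2}-1}r^{-N-1}\tilde P .$$

(ii) We must show that $h=\theta/r^2>0$ is nonincreasing. It satisfies

$$(r^{N+1}u^2h')'=r^{N+1}u^2h\,(2h-W),\qquad W=\sum_i(s_i-2)\mu_iu^{s_i-2}.$$

Suppose $(r_1,r_2)$ is a maximal interval on which $h'>0$. It is bounded, because $h\to0$ at infinity. The function $r^{N+1}u^2h'$ is positive inside it and vanishes at both ends. But $2h-W$ increases there, so the derivative of that function cannot pass from positive to negative. This is a contradiction. ∎

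## 3. The linearized operator

For $2<s<\sigma$ put

$$D_1=F_s-F_2,\qquad D_2=F_\sigma-F_s,\qquad R=\frac{D_2}{D_1},\qquad \bar R=\frac1{c_s}\int_0^\infty R\,D_2\,d\theta .$$

By (2.4), $\int D_1\,d\theta=1-c_s$ and $\int D_2\,d\theta=c_s$. So $\bar R$ is an average of $R$.

**Proposition 5.** *For $\bar s<s<\sigma$,*

$$\bar R\le\rho_s:=\frac{2N+4-(N-2)s}{N(s-2)-4}.$$

This is proved in Section 4. We will use it through the identities

$$t_s:=\frac N2-\frac2{s-2}=1-c_s-\frac{2c_s}{s-2},\qquad 1+c_s(1+\rho_s)=\frac1{t_s}\quad(s>\bar s). \tag{3.1}$$

Note that $t_s$ has the sign of $s-\bar s$.

*Proof of Theorem 2.* For radial $\varphi\in H^1$ write $\varphi=u\eta$ and $\zeta=\eta'/\theta'$. Let $\mathcal H(\varphi)=\langle L\varphi,\varphi\rangle/|\mathbb S^{N-1}|$. Since $u'/u$ is bounded, integration by parts and density give

$$\mathcal H(\varphi)=\int_0^\infty u^2\eta'^2r^{N-1}dr-\sum_i(s_i-2)m_i\,\mathbb E_{s_i}\eta^2 .$$

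The first term equals $\int (r^{N-1}u^2\theta')\zeta^2d\theta$. Inserting (2.2) and (2.3), we obtain

$$\mathcal H(\varphi)=\sum_im_i\big[(s_i-2)\Gamma_{s_i}+\Xi_{s_i}\big], \tag{3.2}$$

where

$$\Gamma_s=\int\zeta^2\,\frac{rF_s'}s\,d\theta-\operatorname{Var}_s\eta,\qquad \Xi_s=2c_s\int\zeta^2(F_s-F_2)\,d\theta-(s-2)(\mathbb E_s\eta)^2 .$$

*Step 1: $\Gamma_s\ge0$, with equality exactly when $\zeta$ is constant.* This is the one-dimensional Brascamp–Lieb inequality. By Cauchy–Schwarz,

$$\big(\eta(r_2)-\eta(r_1)\big)^2\le\big(\theta(r_2)-\theta(r_1)\big)\int_{r_1}^{r_2}\zeta^2d\theta .$$

Integrate over $r_1<r_2$ against $dF_s\,dF_s$. The left side gives $\operatorname{Var}_s\eta$. On the right, (2.4) shows that the weight of $\zeta(r)^2d\theta$ is

$$\iint_{r_1<r<r_2}\big(\theta(r_2)-\theta(r_1)\big)dF_s\,dF_s=\int_0^r(\mathbb E_s\theta-\theta)\,dF_s=\frac{rF_s'}s .$$

*Step 2: $\Xi_s\ge0$ for each exponent $s=s_i$.* The constraints say $\mathbb E_2\eta=\mathbb E_\sigma\eta=0$. In particular $\Xi_\sigma=0$. For $s<\sigma$ we use

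$$\mathbb E_\tau\eta-\mathbb E_{\tau'}\eta=\int\zeta\,(F_{\tau'}-F_\tau)\,d\theta .$$

This integral converges absolutely, since $F_\tau=O(r^N)$ at zero and $1-F_\tau=O(r^{N-1}u^2)$ at infinity. It follows that, for every real $t$,

$$\mathbb E_s\eta=\int\zeta\,\big[t(D_1+D_2)-D_1\big]d\theta .$$

By Cauchy–Schwarz with weight $D_1$,

$$(\mathbb E_s\eta)^2\le\Big[t^2\big(1+c_s(1+\bar R)\big)-2t+1-c_s\Big]\int\zeta^2D_1\,d\theta .$$

If $s\le\bar s$, take $t=0$; the bracket is $1-c_s\le2c_s/(s-2)$. If $s>\bar s$, take $t=t_s$. By Proposition 5 and (3.1), the bracket is at most $1-c_s-t_s=2c_s/(s-2)$. In both cases $\Xi_s\ge0$.

Thus $\mathcal H(\varphi)\ge0$. Equality forces $\eta$ to be affine in $\theta$. Since $\mathbb E_2\theta\neq\mathbb E_\sigma\theta$, the constraints then give $\eta=0$. ∎

Call $\mathbf s=(s_1,\dots,s_m)$ *admissible* if its entries all lie in $[\bar s,\sigma]$ (upper type) or all lie in $(2,\bar s]$ (lower type), and they are neither all equal to $\bar s$ nor all equal to $\sigma$.

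**Corollary 6 (nondegeneracy at fixed mass).** *Let $\mathbf s$ be admissible. If $\varphi\in H^1$ is radial, $\int u\varphi=0$, and $L\varphi=\kappa u$ for some $\kappa\in\mathbb R$, then $\varphi=0$ and $\kappa=0$.*

*Proof.* We have $\mathcal H(\varphi)=0$. The function $\Lambda=(\frac N2-\theta)u$ is orthogonal to $u$ but not to $u^{\sigma-1}$. By (3.2) and (3.1),

$$\mathcal H(\Lambda)=-\sum_im_i(s_i-2)(1-c_{s_i})\,t_{s_i}.$$

This is negative for the upper type and positive for the lower type. It therefore suffices to show that $\varphi$ is a multiple of $\Lambda$.

For the upper type, choose $\beta$ with $\varphi-\beta\Lambda\perp u^{\sigma-1}$. Since $\langle L\varphi,\Lambda\rangle=0$, we have $\mathcal H(\varphi-\beta\Lambda)=\beta^2\mathcal H(\Lambda)\le0$. Theorem 2 gives $\varphi=\beta\Lambda$.

For the lower type, Step 2 with $t=0$ uses only $\mathbb E_2\eta=0$. So every term in (3.2) vanishes, and $\eta$ is affine in $\theta$. As $\mathbb E_2\eta=0$, $\varphi$ is a multiple of $\Lambda$. ∎

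## 4. Proof of Proposition 5

### 4.1. General estimates

Put $k=\frac{N-2}2$, $d=\sigma-s$, $U=-\log(u/u(0))$, and

$$Z_\tau=\int_0^\infty e^{-\tau U}r^{N-1}dr,\qquad A=\frac{Z_s}{Z_\sigma}>1,\qquad B=\frac{Z_s}{Z_2}<1 .$$

By Hölder's inequality, $Z_\tau$ is log-convex in $\tau$.

Fix $r_0>0$, let $R_0=R(r_0)$, and set

$$\psi(t)=Ae^{-dt}-1-R_0\big(1-Be^{(s-2)t}\big).$$

Then $D_2'-R_0D_1'=\psi(U)F_s'$. The function $D_2-R_0D_1$ vanishes at $0$, $r_0$ and $\infty$. So $\psi$ changes sign both in $(0,U(r_0))$ and in $(U(r_0),\infty)$. Since $\psi$ is strictly convex,

$$\text{on }[0,U(r_0)],\ \psi\text{ is first positive and then negative.} \tag{4.1}$$

From $\psi(U(r_0))<0$ we see that **$R$ is decreasing**. From $\psi(0)>0$ we get $R<(A-1)/(1-B)$.

Let $\gamma=(s-2)/d$. Log-convexity gives $B\le A^{-\gamma}$. If $\gamma\ge1$, then $A^\gamma\ge1+\gamma(A-1)$, and therefore

$$R\le A-1+\frac1\gamma\qquad(\gamma\ge1). \tag{4.2}$$

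Let $w=e^{U/k}$. By Lemma 4(i), $r^2=\varrho(w)$ with $\varrho$ increasing and concave, and $\varrho(1)=0$. Hence

$$Z_\tau=\frac12\int_1^\infty w^{-k\tau}(w-1)^{k}\,\chi(w)\,dw,\qquad \chi=\Big(\frac{\varrho}{w-1}\Big)^k\varrho'\ \text{ nonincreasing}. \tag{4.3}$$

The bubble corresponds to $\chi\equiv1$, which gives the Beta integral $Z_\tau^0=\frac12\mathrm B(\frac N2,k\tau-\frac N2)$. Chebyshev's integral inequality yields

$$\frac{Z_\tau}{Z_{\tau'}}\le\frac{Z_\tau^0}{Z^0_{\tau'}}\quad\text{for }\frac N{N-2}<\tau<\tau'.\qquad\text{In particular,}\quad \frac{Z_{\sigma-1/k}}{Z_\sigma}\le\frac{2(N-1)}{N-2}. \tag{4.4}$$

### 4.2. Cases where the pointwise bound suffices

*Let $N\ge4$.* Put $x=kd$. Then $0<x<4/N\le1$ and $\gamma=(2-x)/x\ge1$. By (4.4) and log-convexity, $A\le3^x\le1+2x$. So (4.2) gives $R\le3x$. On the other hand,

$$\rho_s=\frac{(N-2)(2+x)}{4-Nx}\ge\frac{2+x}{2-2x}\ge3x,$$

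because $6x^2-5x+2>0$.

*Let $N=3$.* Now $s=6-d$ with $0<d<8/3$, and $\rho_s=(4+d)/(8-3d)$. By (4.4), $Z_4/Z_6\le4$. If $d\le\frac12$, then $A\le2^d\le1+d$, and (4.2) gives

$$R\le d+\frac d{4-d}\le\frac{9d}7\le\frac12+\frac{5d}{16}\le\rho_s .$$

It remains to treat **$N=3$ and $\frac12\le d<\frac83$**. Here we must use the averaging in $\bar R$.

### 4.3. Averaging

By Lemma 4(ii), $r^2$ is a convex function of $U$ vanishing at $0$. Hence

$$\theta\le2U,\qquad r^2dr=U^{1/2}\omega(U)\,dU\quad\text{with $\omega$ nondecreasing}. \tag{4.5}$$

Substituting $U=\xi/\tau$ in $Z_\tau$ shows that

$$\tau^{3/2}Z_\tau\ \text{ is nonincreasing in }\tau. \tag{4.6}$$

In particular $B\le(2/s)^{3/2}<\frac12$.

**Lemma 7.** $\ \bar R\,(1-1.4B)\le A\big(1-\frac d{16}\big)-1$.

*Proof.* The ratio $D_2/(1-F_s)=1-(1-F_6)/(1-F_s)$ increases, because $dF_6/dF_s$ decreases. Also $R$ decreases, $0\le1-F_s\le1$, and $\int(1-F_s)d\theta=3/s$. Chebyshev's inequality gives

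$$\bar R\le\frac s3\int_0^\infty R\,(1-F_s)\,d\theta\le\frac s3\int_{\{\theta<3/s\}}R\,d\theta .$$

Let $\hat R(X)$ be the value of $R$ at the radius where $sU=X$. Let $\operatorname{av}$ denote the average over $X\in[0,\frac32]$. Since $U\ge\theta/2$ and $\hat R$ decreases, we obtain $\bar R\le\operatorname{av}\hat R$.

Take $r_0$ with $sU(r_0)=X$. Then $\int_0^{X/s}\psi(t)e^{-st}t^{1/2}\omega(t)\,dt=0$. By (4.1) and (4.5), the same integral without $\omega$ is nonnegative. This means

$$\hat R(X)\Big(1-B\big\langle e^{(1-2/s)Xz}\big\rangle_X\Big)\le A\big\langle e^{-dXz/s}\big\rangle_X-1, \tag{4.7}$$

where $\langle\cdot\rangle_X$ is the mean for the weight $z^{1/2}e^{-Xz}$ on $[0,1]$.

The function $b(X)=\langle z\rangle_X$ decreases, and $b(0)=\frac35$. Integration by parts gives $b(\frac32)=1-1/\Sigma$, where

$$\Sigma=\frac32\int_0^1z^{1/2}e^{\frac32(1-z)}dz=1+\frac35+\frac9{35}+\frac3{35}+\frac9{385}+\dots>1.966 .$$

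So $0.49\le b\le0.6$ on $[0,\frac32]$. Consequently

$$\big\langle e^{(1-2/s)Xz}\big\rangle_X=\exp\int_{2X/s}^Xb\ \le e^{2X/5},\qquad \operatorname{av}e^{2X/5}=\frac{e^{0.6}-1}{0.6}<1.4 .$$

By convexity in $z$, we also have $\langle e^{-dXz/s}\rangle_X\le1-0.49(1-e^{-dX/s})$. With $y=3d/(2s)$,

$$\operatorname{av}\big(1-e^{-dX/s}\big)=1-\frac{1-e^{-y}}y\ge\frac y{2+y}=\frac{3d}{24-d}.$$

Since $1.47/23.5>1/16$, this gives $\operatorname{av}\langle e^{-dXz/s}\rangle_X\le1-d/16$.

Finally, $\hat R$ and $1-Be^{2X/5}$ both decrease. The product of their averages is therefore at most the average of their product. Averaging (4.7) proves the lemma. ∎

Put $y_\tau=Z_6/Z_\tau$, which is log-concave in $\tau$, and put $Y=y_2$. Then $A=1/y_s$ and $B=Y/y_s$. By (4.6), $Y\le Y_*:=3^{-3/2}$. By Lemma 7, the bound $\bar R\le\rho_s$ follows once we show

$$2(6-d)\,y_s\ \ge\ T(d)+1.4\,(4+d)\,Y,\qquad T(d):=(8-3d)\Big(1-\frac d{16}\Big). \tag{4.8}$$

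### 4.4. A moment inequality

**Lemma 8.** $\ y_4\ge\ell(Y):=\frac14+0.94\,Y$.

*Proof.* Integrate by parts in (4.3). For $\tau\ge2$,

$$\tau Z_{\tau+2}+(3-\tau)Z_\tau=\int_1^\infty w^{-\tau/2}(w-1)^{3/2}\,(-d\chi).$$

The boundary terms vanish, since $\chi$ is bounded and monotone and $Z_2<\infty$. Cauchy–Schwarz, applied with $\tau=2,3,4$, gives

$$(2Z_4+Z_2)(4Z_6-Z_4)\ge9Z_5^2 . \tag{4.9}$$

We bound $Z_5$ from below by a crossing argument of the type used for reverse Lyapunov inequalities [5]. Extend $\varrho$ by zero to $(0,1)$. Then

$$Z_\tau=\frac\tau6\int_0^\infty\varrho^{3/2}w^{-\tau/2-1}dw .$$

Replacing $\varrho$ by $\varrho_0=c(w-w_0)_+$ gives the values $\tilde Z_\tau=c^{3/2}w_0^{(3-\tau)/2}Z^0_\tau$, where $Z_4^0=\frac\pi4$, $Z_5^0=\frac13$ and $Z_6^0=\frac\pi{16}$. Choose $c,w_0>0$ so that $\tilde Z_4=Z_4$ and $\tilde Z_6=Z_6$. Then $w_0=Z_4/(4Z_6)\le1$.

Let $\delta=\varrho^{3/2}-\varrho_0^{3/2}$, so that $\int\delta w^{-3}dw=\int\delta w^{-4}dw=0$. By concavity, either $\delta\equiv0$ or $\{\delta>0\}$ is an interval $(w_1,w_2)$ with $1\le w_1<w_2\le\infty$. In the second case

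$$\int_0^\infty\delta\,w^{-3}\big(w^{-1/2}-w_1^{-1/2}\big)\big(w^{-1/2}-w_2^{-1/2}\big)dw\le0 .$$

In either case $\int\delta w^{-7/2}dw\ge0$, that is, $Z_5\ge\tilde Z_5$. Thus $9Z_5^2\ge\frac{64}{\pi^2}Z_4Z_6$.

By (4.6), $2Z_4\le2^{-1/2}Z_2$. So (4.9) gives

$$4y_4-1\ge\frac{64}{\pi^2(1+2^{-1/2})}\,Y>3.79\,Y. \qquad ∎$$

### 4.5. Proof of (4.8)

We need three elementary inequalities, for $0\le d\le\frac83$ and $0\le\varepsilon\le\frac23$:

$$\begin{aligned}
&\text{(I)}&2(6-d)\,2^{-d}&\ge T(d),\\
&\text{(II)}&2(6-d)\,(0.43)^{d/2}&\ge T(d)+0.27(4+d),\\
&\text{(III)}&(2-\tfrac\varepsilon2)\,e^{-1.88\varepsilon}&\ge\tfrac78(2-3\varepsilon)+0.056 .
\end{aligned}$$

To prove them, bound each exponential below by a tangent line, rounded down. The left side minus the right side is then at least a quadratic with negative discriminant:

| | Tangent at | Lower bound for the exponential | Resulting quadratic |
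|---|---|---|---|
| (I) | $d=3/2$ | $0.721-0.2451d$ | $0.652-0.8832d+0.3027d^2$ |
| (II) | $d=7/4$ | $0.83-0.202d$ | $0.88-0.854d+0.2165d^2$ |
| (III) | $\varepsilon=1/4$ | $0.918-1.175\varepsilon$ | $0.03-0.184\varepsilon+0.5875\varepsilon^2$ |

We also use $\ell(Y_*)>0.43$, $Y_*>0.43^2$ and $1.4Y_*<0.27$.

*Case $\frac12\le d\le2$.* Log-concavity and Lemma 8 give $y_s\ge\ell(Y)^{d/2}$. This bound is concave in $Y$, while the right side of (4.8) is affine in $Y$. So it suffices to check $Y=0$ and $Y=Y_*$. These follow from (I) and (II).

*Case $d=2+\varepsilon$ with $0<\varepsilon<\frac23$.* By (4.4),

$$\frac{Z_{10/3}}{Z_4}\le\frac{\mathrm B(\frac32,\frac16)}{\mathrm B(\frac32,\frac12)}=3.478\ldots<3.5 .$$

Hence $y_s\ge\frac14(3.5)^{-3\varepsilon/2}\ge\frac14e^{-1.88\varepsilon}$. For $Y\le0.006$, (4.8) now follows from (III).

For $0.006\le Y\le Y_*$, use instead $y_s\ge\ell(Y)^{1-\varepsilon/2}Y^{\varepsilon/2}$, which is again concave in $Y$. At $Y=0.006$ this bound is at least $\frac14(0.024)^{\varepsilon/2}\ge\frac14e^{-1.88\varepsilon}$, and (III) applies. At $Y=Y_*$ it is at least $(0.43)^{d/2}$, and (II) applies.

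This proves Proposition 5, and with it Theorem 2 and Corollary 6. ∎

## 5. Proof of Theorem 1

We fix the coefficients $\mu_i$ and vary the exponents. When exponents coincide, $\bar\mu$ is the total coefficient of $u^{\bar s-1}$.

**Lemma 9.** *Let $\mathbf s^n\to\mathbf s$, all admissible and of the same type. Let $(u_n,\lambda_n)$ be radial solutions of (1.1) with exponents $\mathbf s^n$ and $\|u_n\|_2=a_n$. Along a subsequence, one of the following holds.*

* (A) *$(u_n,\lambda_n)$ converges in $H^1\times\mathbb R$ to a positive solution with exponents $\mathbf s$.*
* (B) *$a_n\to0$.*
* (C) *$\lim a_n\ge a_*(\mathbf s)$, with equality if $\mathbf s^n\equiv\mathbf s$.*

*Proof.* Put

$$\alpha_n=u_n(0),\qquad S_n=\sum_i\mu_i\alpha_n^{s_i^n-\bar s},\qquad l_n^{-2}=\alpha_n^{4/N}S_n,\qquad v_n=\frac{u_n(l_n\,\cdot)}{\alpha_n}.$$

Then $v_n(0)=1$ and

$$-\Delta v_n+\nu_nv_n=\sum_ib_i^nv_n^{s_i^n-1},\qquad \nu_n=\lambda_nl_n^2,\qquad b_i^n=\frac{\mu_i\alpha_n^{s_i^n-\bar s}}{S_n},\qquad\sum_ib_i^n=1 .$$

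Moreover,

$$a_n^2=S_n^{-N/2}M_n,\qquad M_n:=\|v_n\|_2^2. \tag{5.1}$$

For any solution, $\frac12u'^2+G(u)$ decreases to zero, so $G(u(0))>0$. Hence $\nu_n\le2/\min_is_i^n$, and $-v_n''(0)=(1-\nu_n)/N$ is bounded away from zero. Lemma 4(i) and $|\Delta v_n|\le1$ give

$$1-\frac{r^2}{2N}\le v_n(r)\le C(1+r)^{2-N}. \tag{5.2}$$

Pass to a subsequence along which $\nu_n\to\nu$, $b_i^n\to b_i$, $v_n\to v$ in $C^2_{\rm loc}$, and $\alpha_n$ and $S_n$ converge in $[0,\infty]$.

*Case $\nu>0$.* By (5.2) and comparison, the $v_n$ decay exponentially, uniformly in $n$. So $v_n\to v$ in $H^1$, and $v$ is a positive solution of the limit equation.

If $\lim\alpha_n\in(0,\infty)$, then (A) holds. If $\alpha_n\to\infty$ for the upper type, or $\alpha_n\to0$ for the lower type, then $S_n\to\infty$ and (B) holds by (5.1).

In the remaining cases $S_n\to S\in[0,\bar\mu]$, and $S=\bar\mu$ if $\mathbf s^n\equiv\mathbf s$. If $S=0$, then $a_n\to\infty$. If $S>0$, then $b_i=0$ unless $s_i=\bar s$. So $\|v\|_2=\|Q\|_2$ by [15], and $a_n\to S^{-N/4}\|Q\|_2$. Thus (C) holds.

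*Case $\nu=0$.* Now $v$ is positive, radial and superharmonic, so $-rv'/v\le N-2$. Suppose $b_i>0$ for some $s_i<\sigma$. Apply (2.2) to $v$. It gives $P\ge c>0$ for $r\ge1$, and then $\theta'\ge c'r^{N-3}$ by (5.2). This contradicts $\theta\le N-2$.

So $b_i=0$ whenever $s_i<\sigma$. By admissibility there is at least one such index; call it $j$. Since $\sum b_i=1$, some other exponent equals $\sigma$. It follows that the type is upper, $\alpha_n\to\infty$ and $S_n\to\infty$.

We claim that $M_n\le C\nu_n^{-1/2}$. By (2.1) and (5.2),

$$b_i^n\le C\nu_nM_n\qquad\text{whenever }s_i<\sigma. \tag{5.3}$$

We have $(N-2)(s_i^n-2)\ge\frac43$ for all $i$. If $s_i=\sigma$, this quantity exceeds $2$ for large $n$. Hence

$$\sum_ib_i^nv_n^{s_i^n-2}\le C\nu_nM_nr^{-4/3}+Cr^{-2}\le\frac{\nu_n}2\qquad\text{for }r\ge r_n:=C_1\big(M_n^{3/4}+\nu_n^{-1/2}\big),$$

provided $C_1$ is large. After increasing $C_1$, the function $r^{2-N}e^{-\sqrt{\nu_n}(r-r_n)/2}$ is a supersolution of $-\Delta+\nu_n/2$ on $r\ge r_n$. By comparison and (5.2),

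$$r^{N-1}v_n^2\le Ce^{-\sqrt{\nu_n}(r-r_n)_+}.$$

Integrating gives $M_n\le C(M_n^{3/4}+\nu_n^{-1/2})$, which proves the claim.

Now (5.3) gives $\mu_j/S_n\le b_j^n\le C/M_n$. By (5.1), $a_n^2\le CS_n^{1-N/2}\to0$. So (B) holds. ∎

*Proof of Theorem 1.* Consider the map

$$(u,\lambda)\longmapsto\Big(-\Delta u+\lambda u-\sum_i\mu_iu_+^{s_i-1},\ \|u\|_2^2-a^2\Big)$$

from $H^1_{\rm rad}\times(0,\infty)$ to $H^{-1}_{\rm rad}\times\mathbb R$. By the maximum principle, its zeros are the radial solutions of (1.1).

The map is $C^1$ in $(u,\lambda)$. It and its derivative are jointly continuous in $(u,\lambda,\mathbf s,a)$, by the Sobolev inequality and dominated convergence. At a zero, the derivative is Fredholm of index zero. For admissible $\mathbf s$ it is invertible by Corollary 6. So every solution continues uniquely to nearby parameters, and does so in a $C^1$ way with respect to $a$.

Let $a<a_*(\mathbf s)$. Fix $s_0\in(\bar s,\sigma)$ for the upper type, or $s_0\in(2,\bar s)$ for the lower type. Set

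$$\mathbf s(t)=(1-t)\mathbf s+t(s_0,\dots,s_0),\qquad 0\le t\le1 .$$

Each $\mathbf s(t)$ is admissible, and $a_*(\mathbf s(t))=\infty$ for $t>0$. So, at the fixed mass $a$, only alternative (A) of Lemma 9 can occur along this path. The number of radial solutions is therefore finite and locally constant in $t$.

At $t=1$ the nonlinearity is a pure power. Kwong's theorem [15] gives exactly one positive radial solution for each $\lambda>0$. Its mass is a constant times a nonzero power of $\lambda$. The number of solutions is thus one at $t=1$, and hence at $t=0$.

Finally, fix $\mathbf s$. The set of attained values of $a$ is open. Apply Lemma 9 to a sequence $a_n$ tending to its supremum. Alternative (A) contradicts openness, and (B) is impossible. So the supremum is $a_*$, and it is not attained. ∎

## 6. Proof of Theorem 3

Let $N=2$ and $4<p<q$. Write

$$I(u)=\frac12\|\nabla u\|_2^2-\frac{\|u\|_p^p}p-\frac{\|u\|_q^q}q,\qquad e(a)=\inf_{\|\phi\|_2=a}\ \max_{t>0}I\big(t\phi(t\,\cdot)\big).$$

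Every solution satisfies

$$\|\nabla u\|_2^2=\Big(1-\frac2p\Big)\|u\|_p^p+\Big(1-\frac2q\Big)\|u\|_q^q,\qquad \lambda a^2=\frac2p\|u\|_p^p+\frac2q\|u\|_q^q. \tag{6.1}$$

By [11, 13], for every $a>0$ the number $e(a)$ is the least energy of a solution with $\|u\|_2=a$, and it is attained by a positive solution. That solution is radial and decreasing after a translation [10]. Below, ground states are always taken positive and radial.

The function $e$ is upper semicontinuous, being an infimum of continuous functions of $a$. Dropping the $q$-term gives $e(a)\le Ca^{-4/(p-4)}$.

*Step 1: lower bounds.* Let $u$ be a positive radial solution with $u(0)=\alpha$. Since $-\Delta u\le f(\alpha)$, we have $u\ge\alpha/2$ for $r^2\le2\alpha/f(\alpha)$. By (6.1), $I(u)\ge c(\|u\|_p^p+\|u\|_q^q)$ with $c=c(p)>0$. Hence

$$I(u)\ge2\pi c\,2^{-q}\alpha^2. \tag{6.2}$$

If $\alpha=\frac12$, then $f(\alpha)\le\alpha$, and the same argument gives bounds independent of $q$:

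$$I(u)\ge c_0:=2\pi c\,4^{-p},\qquad a^2\ge\frac\pi8. \tag{6.3}$$

*Step 2: for large $q$, no ground state has $u(0)=\frac12$.* In the plane there is $\phi\in C_c^\infty$ with $\phi=2$ on a disc and $\|\nabla\phi\|_2^2<c_0$; a logarithmic cutoff provides one. Dilate $\phi$ so that $\|\phi\|_2=a$. This preserves $\|\nabla\phi\|_2$, and it gives $\|\phi\|_q^q\ge2^q\delta a^2$ with $\delta>0$ independent of $a$ and $q$.

For $q$ large, uniformly in $a^2\ge\pi/8$, the function $t\mapsto I(t\phi(t\,\cdot))$ is therefore decreasing for $t\ge1$. So $e(a)\le\frac12\|\nabla\phi\|_2^2<c_0$. By (6.3), no ground state has $u(0)=\frac12$. Fix such a $q$.

*Step 3: connectedness.* Let $\mathcal A_-$ and $\mathcal A_+$ be the sets of $a>0$ admitting a ground state with $u(0)<\frac12$ and with $u(0)>\frac12$, respectively. They cover $(0,\infty)$.

Large $a$ lie in $\mathcal A_-$, by (6.2) and $e(a)\to0$. If $u(0)<\frac12$, then (6.1) and the Gagliardo–Nirenberg inequality give $\|\nabla u\|_2^2\le2\|u\|_4^4\le Ca^2\|\nabla u\|_2^2$. So small $a$ lie in $\mathcal A_+$.

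Both sets are closed in $(0,\infty)$. Indeed, let $u_n$ be ground states with $a_n\to a>0$. By (6.1) they are bounded in $H^1_{\rm rad}$, and the Gagliardo–Nirenberg inequality bounds $\|\nabla u_n\|_2$ away from zero. Along a subsequence, $u_n$ converges in $L^p\cap L^q$, and $\lambda_n\to\lambda>0$ by (6.1). The equation then gives $u_n\to u$ in $H^1$ and in $C_{\rm loc}$. The limit is a positive solution with $\|u\|_2=a$ and $I(u)=\lim e(a_n)\le e(a)$. So $u$ is a ground state, and $u(0)=\lim u_n(0)\ne\frac12$ by Step 2.

Since $(0,\infty)$ is connected, $\mathcal A_-\cap\mathcal A_+\neq\emptyset$. A mass in this intersection has two ground states with different maxima. ∎

## References

1. T. Akahori, S. Ibrahim, N. Ikoma, H. Kikuchi, H. Nawa, *Uniqueness and nondegeneracy of ground states to nonlinear scalar field equations involving the Sobolev critical exponent in their nonlinearities for high frequencies*, Calc. Var. PDE 58 (2019); arXiv:1801.08696.
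2. T. Akahori, M. Murata, *Uniqueness of ground states for combined power-type nonlinear scalar field equations involving the Sobolev critical exponent and a large frequency parameter in three and four dimensions*, arXiv:2105.02490.
3. C. O. Alves, C. Ji, O. H. Miyagaki, *Normalized solutions for a Schrödinger equation with critical growth in $\mathbb R^N$*, Calc. Var. PDE 61 (2022); arXiv:2102.03001.
4. H. Berestycki, P.-L. Lions, *Nonlinear scalar field equations, I*, Arch. Rational Mech. Anal. 82 (1983).
5. C. Borell, *Complements of Lyapunov's inequality*, Math. Ann. 205 (1973).
6. H. J. Brascamp, E. H. Lieb, *On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems*, J. Funct. Anal. 22 (1976).
7. H. Brezis, T. Kato, *Remarks on the Schrödinger operator with singular complex potentials*, J. Math. Pures Appl. 58 (1979).
8. J. Dávila, M. del Pino, I. Guerra, *Non-uniqueness of positive ground states of non-linear Schrödinger equations*, Proc. London Math. Soc. 106 (2013).
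9. R. L. Frank, E. Lenzmann, *Uniqueness of non-linear ground states for fractional Laplacians in $\mathbb R$*, Acta Math. 210 (2013).
10. B. Gidas, W.-M. Ni, L. Nirenberg, *Symmetry of positive solutions of nonlinear elliptic equations in $\mathbb R^n$*, Adv. Math. Suppl. Stud. 7A (1981).
11. L. Jeanjean, *Existence of solutions with prescribed norm for semilinear elliptic equations*, Nonlinear Anal. 28 (1997).
12. L. Jeanjean, T. T. Le, *Multiple normalized solutions for a Sobolev critical Schrödinger equation*, Math. Ann. 384 (2022).
13. L. Jeanjean, S.-S. Lu, *A mass supercritical problem revisited*, Calc. Var. PDE 59 (2020).
14. L. Jeanjean, J. Zhang, X. Zhong, *A global branch approach to normalized solutions for the Schrödinger equation*, J. Math. Pures Appl. 183 (2024).
15. M. K. Kwong, *Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\mathbb R^n$*, Arch. Rational Mech. Anal. 105 (1989).
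16. X. Li, *Existence of normalized ground states for the Sobolev critical Schrödinger equation with combined nonlinearities*, Calc. Var. PDE 60 (2021).
17. H. Luo, *Uniqueness of positive normalized solutions for the double-power nonlinear Schrödinger equation in $\mathbb R^3$*, arXiv:2611.38524.
18. P. Pucci, J. Serrin, *Uniqueness of ground states for quasilinear elliptic operators*, Indiana Univ. Math. J. 47 (1998).
19. N. Soave, *Normalized ground states for the NLS equation with combined nonlinearities*, J. Differential Equations 269 (2020).
20. N. Soave, *Normalized ground states for the NLS equation with combined nonlinearities: the Sobolev critical case*, J. Funct. Anal. 279 (2020).
21. L. Song, W. Zou, *Uniqueness of positive solutions of double-power nonlinear stationary Schrödinger equations: the fixed frequency case and the fixed mass case*, arXiv:2609.15882.
22. M. Tang, *Uniqueness of bound states to $\Delta u-u+|u|^{p-1}u=0$ in $\mathbb R^n$, $n\ge3$*, Invent. Math. (2026).
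23. J. Wei, Y. Wu, *Normalized solutions for Schrödinger equations with critical Sobolev exponent and mixed nonlinearities*, J. Funct. Anal. 283 (2022).
24. J. Wei, Y. Wu, *On some nonlinear Schrödinger equations in $\mathbb R^N$*, Proc. Roy. Soc. Edinburgh Sect. A 153 (2023).
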